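\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\st}[1]{\lVert #1\rVert_{\mathrm{st}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\title[Modular symbols in the whole range]{Modular symbols on compact surfaces: the distribution in the whole range}
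\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67, 11F72, 37C30, 60F10}

\begin{document}
\begin{abstract}
For a cocompact Fuchsian group we count the cosets of norm at most $T$ whose modular symbol lies near a prescribed value. The count is determined for every value, up to a bounded change of $\log T$. We prove an asymptotic formula while the saddle point is at most a small multiple of $\log\log T$, and show that it can fail at a larger multiple. In particular Risager's Gaussian law holds with the optimal error $O((\log T)^{-1/2})$, and with no condition on the periods.
\end{abstract}
\maketitle

\section{Introduction}
Let $\G\subset\mathrm{PSL}_2(\R)$ be discrete and cocompact, and put $M=\G\backslash\Hh$. The modular symbols of a holomorphic $1$-form $f(u)du$ on $M$ are its periods $\int_z^{\g z}f(u)du$, $\g\in\G$. Fix a hyperbolic $\g_1\in\G$, conjugated so that $\g_1u=\mu u$ with $\mu>1$, and let $\G_1=\langle\g_1\rangle$. Fix $z\in\Hh$ and put
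$$\norm\g=\frac{\abs{\g z}}{\Im\g z},\qquad \G^T=\{\g\in\G:\ 1\le\abs{\g z}<\mu,\ \norm\g\le T\}.$$
The set $\G^T$ contains one element from each coset in $\G_1\backslash\G$ of norm at most $T$. For $z=i$ the norm is $\sqrt{(a^2+b^2)(c^2+d^2)}$ in terms of the entries of $\g$. \emph{Throughout, $R=\log T$.}

Suppose that $f$ has Petersson norm $1$ and period zero along $\g_1$. Risager \cite{Ri} proved that the numbers
$$[\g,f]=\sqrt{\frac{\vol(M)}{2\log\norm\g}}\int_z^{\g z}f(u)du,\qquad\g\in\G^T,$$
(taken to be $0$ if $\norm\g=1$) tend in distribution to the standard Gaussian on $\R^2$. This theorem has no error term. It also sees only periods of size $\sqrt R$, whereas the periods extend to size $R$. We describe their distribution over that whole range.

Gaussian laws for other orderings, and for groups with cusps, are in \cite{PR04,PR05,PR09,PR18} and, for a fixed denominator, in \cite{KL}. Rates of convergence are known with cusps \cite{BD,Co} and for the ordering by word length \cite{Ca}. Closed geodesics in a fixed homology class were counted in \cite{PS,KS}, orbit points in \cite{PoS}, and a local limit theorem is in \cite{Sh}. The closest results to ours are those of Lalley \cite{La1}, Babillot and Ledrappier \cite{BL} and Anantharaman \cite{An1}. They give asymptotics for closed orbits whose homology class grows linearly with the length, as long as the ratio stays in a compact part of the interior of its possible range. Anantharaman \cite{An2} also studied closed geodesics that are nearly extremal in homology. We know of no earlier estimate of the precision below that is uniform up to the boundary.

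We work with any homomorphism $m:\G\to\R^k$, $k\ge1$, whose image spans $\R^k$. Examples are the modular symbol of $f\ne0$ (with $k=2$), its real part, and the homology class. For $\xi\in\R^k$ there are a unique number $P(\xi)\ge1$ and a positive function $v_\xi$ on $\Hh$, unique up to scaling, with
$$\Delta v_\xi=P(\xi)(P(\xi)-1)v_\xi,\qquad v_\xi(\g u)=e^{\xi\cdot m(\g)}v_\xi(u).$$
Put
$$\Phi(R,h)=\inf_{\xi\in\R^k}\bigl(RP(\xi)-\xi\cdot h\bigr).$$
Let $\st\cdot$ be the stable norm. Its unit ball is the closed convex hull of the points $m(\g)/\ell(\g)$, where $\g$ is hyperbolic with translation length $\ell(\g)$. We shall see that $\Phi(R,h)=-\infty$ for $\st h>R$. For $\st h<R$ the infimum is attained at a unique \emph{saddle point} $\xi(R,h)$.

Our main result has no restriction on the value $h$ or on $m(\g_1)$.

\begin{introtheorem}\label{A}
For each $r>0$ there are $C$ and $T_0$ such that, for all $T\ge T_0$ and all $h\in m(\G)$,
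$$\frac{e^{\Phi(R-C,h)}}{R^{k/2}}\le\#\{\g\in\G^T:\ \abs{m(\g)-h}\le r\}\le\frac{e^{\Phi(R+C,h)}}{R^{k/2}}.$$
\end{introtheorem}

For the modular symbol of a form of norm $1$ we have
$$\Phi(R,h)=R-\frac{\vol(M)\abs h^2}{4R}+O\Bigl(\frac{\abs h^4}{R^3}\Bigr)$$
when $h/R$ is small, which is the Gaussian profile. At the other extreme, Theorem \ref{A} says that $h$ first occurs when $R=\st h+O(1)$. This is Burago's bounded distance theorem \cite{Bu,AL} for $M$.

A coset determines $m(\g)$ only if $m(\g_1)=0$. In that case we have an asymptotic formula.

\begin{introtheorem}\label{B}
Let $m(\G)=\Z^k$ and $m(\g_1)=0$. There are $c,C>0$ with the following property. If $h\in\Z^k$, $\st h<R$, and $\xi=\xi(R,h)$ satisfies $\abs\xi\le c\log R$, then
$$\#\{\g\in\G^T:m(\g)=h\}=\frac{A(\xi)\,e^{\Phi(R,h)}}{P(\xi)\sqrt{(2\pi R)^k\det P''(\xi)}}\Bigl(1+O\Bigl(\frac{e^{C\abs\xi}}R\Bigr)\Bigr).$$
The relative error is $O(R^{-1/2})$ throughout this range. With $P=P(\xi)$,
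\begin{equation}\label{amp}
A(\xi)=\frac{P^2}{2P-1}\,\frac{v_{-\xi}(z)}{\int_Mv_\xi v_{-\xi}}\int_{\G_1\backslash\Hh}\Bigl(\frac{\Im u}{\abs u}\Bigr)^{P+2}v_\xi(u)\,d\!\vol(u).
\end{equation}
\end{introtheorem}

The range includes all $h$ with $\st h\le(1-C'/\log R)R$, for a suitable $C'$. At the centre of the range we obtain the sharp form of the theorem of \cite{Ri}.

\begin{introtheorem}\label{C}
Let $f$ have Petersson norm $1$ and any period along $\g_1$. Uniformly over convex sets $D\subset\C$,
$$\frac{\#\{\g\in\G^T:[\g,f]\in D\}}{\#\G^T}=\frac1{2\pi}\int_De^{-(x^2+y^2)/2}dx\,dy+O\Bigl(\frac1{\sqrt{\log T}}\Bigr).$$
For some $f$ the largest error over rectangles is $\gg(\log T)^{-1/2}$. The same is true for every $f$ with period zero along $\g_1$, if $z$ avoids a discrete subset of $\Hh$.
\end{introtheorem}

One would like the formula of Theorem \ref{B} to be asymptotic whenever $\st h<R$. This is false.

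\begin{introtheorem}\label{D}
There are $\G,\g_1,z$ and a surjection $m:\G\to\Z$ with $m(\g_1)=0$ such that the following holds for all large integers $h$. If $R=\st h+1$, then $\xi(R,h)=O(\log R)$, but no $\g\in\G^T$ has $m(\g)=h$.
\end{introtheorem}

So in general the range in Theorem \ref{B} is optimal up to the value of $c$, which we do not determine. Moreover the shift in the lower bound of Theorem \ref{A} cannot be dropped.

To prove these results we twist the hyperbolic Eisenstein series of \cite{Ri} by non-unitary characters $e^{\xi+i\theta}$ and express it through a transfer operator, following Lalley \cite{La2}. The main point is that all constants can be bounded by $e^{O(1+\abs\xi)}$. This includes the bounds on vertical lines, for which we adapt an idea of Dolgopyat \cite{Do}. Contour integration then covers $\abs\xi\le c\log R$. For larger $\xi$, a bounded shift of $R$ absorbs any fixed power of $R$. It is then enough to lose no more than such a power, and we achieve this with a counting version of the curve-splitting argument in \cite{Bu}.

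\section{The twisted Laplacian and the transfer operator}\label{s2}
Let $V=\Hom(\G,\R)\ne0$, with a fixed Euclidean norm, and let $V_\Z=\Hom(\G,\Z)$. We write $\zeta=\xi+i\theta$ with $\xi,\theta\in V$. When $m$ is given we regard $\R^k$ as a subspace of $V$ through $\xi\mapsto\xi\cdot m$.

Constants $c,C>0$ and implied constants never depend on $\zeta$, $T$ or $h$. \emph{The letter $K$ denotes a quantity $e^{C(1+\abs\xi)}$, where $C$ may change between occurrences.} We write $a\asymp_Kb$ if $K^{-1}b\le a\le Kb$.

Let $\alpha_\xi$ be the harmonic form with periods $\xi$. Let $\mathcal H_\zeta$ be the space of functions with $F(\g u)=e^{\zeta(\g)}F(u)$. Division by $\exp\int_z^u(\alpha_\xi+i\alpha_\theta)$ turns $\Delta$ on $\mathcal H_\zeta$ into an elliptic operator on $M$, so its resolvent is meromorphic. By the Krein--Rutman theorem, $\Delta$ on $\mathcal H_\xi$ has exactly one eigenvalue $\lambda(\xi)$ with a positive eigenfunction $v_\xi$, and this eigenvalue is algebraically simple. We normalize by $v_\xi(z)=1$. Both $\lambda(\xi)$ and $v_\xi$ are analytic in $\xi$. Pairing $\mathcal H_\xi$ with $\mathcal H_{-\xi}$ gives $\lambda(-\xi)=\lambda(\xi)$.

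Write $d\log v_\xi=\alpha_\xi+d\omega$, where $\omega$ is a function on $M$ with $\omega(z)=0$. Then $\Delta\omega+\abs{\alpha_\xi+d\omega}^2=\lambda(\xi)$, and hence
$$\lambda(\xi)\vol(M)=\norm{\alpha_\xi}_2^2+\norm{d\omega}_2^2\ge0.$$
For small $\xi$ it follows that $\Delta\omega$, and so $\omega$, is $O(\abs\xi^2)$. With $P(\xi)=\frac12+\sqrt{\frac14+\lambda(\xi)}$ we get
\begin{equation}\label{small}
P(\xi)=1+\frac{\norm{\alpha_\xi}_2^2}{\vol(M)}+O(\abs\xi^4),\qquad\log v_\xi(u)=\int_z^u\alpha_\xi+O(\abs\xi^2).
\end{equation}

\begin{lemma}\label{max}
If $\theta\notin2\pi V_\Z$, then $\lambda(\xi)$ is not an eigenvalue of $\Delta$ on $\mathcal H_{\xi+i\theta}$.
\end{lemma}
\begin{proof}
Let $gv_\xi$ be an eigenfunction. Then $\Delta g+2\langle d\log v_\xi,dg\rangle=0$, and $\abs g$ is $\G$-invariant. Scale $g$ so that it equals $1$ at a maximum of $\abs g$. The strong maximum principle gives $\Re g=1$, so $g=1$ and $e^{i\theta}$ is trivial.
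\end{proof}

We pass to the disc model by $u\mapsto(u-i)/(u+i)$. Let $o$ be the origin, $\tilde z$ the image of $z$, and $d(\g)=d(o,\g o)$. Let $\sigma(\xi)$ be the abscissa of convergence of $\sum_\g e^{\xi(\g)-sd(\g)}$. It is convex in $\xi$ by H\"older's inequality. Put $\Lambda(\xi)=\sup\xi(\g)/\ell(\g)$, the supremum being over hyperbolic $\g$. This is a norm on $V$, and its restriction to $\R^k$ is dual to $\st\cdot$. We have
\begin{equation}\label{size}
\max(1,\Lambda(\xi))\le\sigma(\xi)\le1+\Lambda(\xi).
\end{equation}
Indeed, the lower bounds come from pairing $\g$ with $\g^{-1}$ and from summing over the powers of one element. The upper bound comes from $\xi(\g)\le\Lambda(\xi)d(\g)$. In particular $K\le e^{C\sigma(\xi)}$.

Choose a torsion-free subgroup $\G_0$ of finite index and write $\G=\bigsqcup_{q\in Q}\G_0q$. We use the following theorem of Cannon and Series \cite{Cn,Se}; see \cite[\S2.2]{Ca} for this formulation. There is a finite directed graph, with edges labelled by the standard generators of $\G_0$ and their inverses, and with a vertex $*$ that has no incoming edges, such that:
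\begin{itemize}
\item multiplying labels is a bijection from the paths starting at $*$ to $\G_0$, and it takes path length to word length;
\item the graph $\mathcal G$ obtained by deleting $*$ is aperiodic: for some $n_0$, any two vertices are joined by a path of length $n_0$.
\end{itemize}
From now on paths lie in $\mathcal G$, and the same letter denotes a path and the product of its labels. Paths are uniform quasigeodesics. By the Morse lemma, consecutive paths $w_1,w_2$ and any path $w$ satisfy
\begin{equation}\label{morse}
d(w_1w_2)=d(w_1)+d(w_2)+O(1),\qquad c\abs w-C\le d(w)\le C\abs w .
\end{equation}

Let $X$ consist of the infinite paths and the finite strings $wq$, where $q\in Q$ and $w$ is a finite path, possibly a single vertex. Let $X_j$ be the part of $X$ starting at the vertex $j$. For $x\ne y$ put $\dist(x,y)=\vartheta^n$, where $n$ is the number of common initial edges and $\vartheta=e^{-c}$ with $c$ as in \eqref{morse}. Then $X$ is compact. Put $\pi(wq)=wq\tilde z$. We shall use the identities
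\begin{equation}\label{mob}
1-\abs{\g u}^2=\abs{\g'(u)}(1-\abs u^2),\qquad\abs{\g u_1-\g u_2}^2=\abs{\g'(u_1)\g'(u_2)}\,\abs{u_1-u_2}^2 .
\end{equation}
With \eqref{morse} they show that $\pi$ extends to a Lipschitz map from $X$ to the closed disc, taking infinite paths to the circle. They also show that, whenever $wx\in X$,
\begin{equation}\label{der}
\pi(wx)=w\pi(x),\qquad\abs{w'(\pi x)}\asymp e^{-d(w)} .
\end{equation}
Let $\Lip g$ be the largest Lipschitz constant of $g$ on the sets $X_j$, and put $\norm g=\sup\abs g+\Lip g$. Summing a geometric series gives bounded distortion: the function $x\mapsto\log\abs{w'(\pi x)}$ has Lipschitz constant $O(1)$, uniformly in $w$. The transfer operator is
$$L_{s,\zeta}\,g(x)=\sum_{e:\ ex\in X}\abs{e'(\pi x)}^s\exp(\zeta(e))\,g(ex),$$
where the sum is over edges.

The next lemma is the Ruelle--Perron--Frobenius theorem. We follow the proof in \cite{Bo} and keep track of the constants; compare \cite{St}.

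\begin{lemma}\label{rpf}
Let $L=L_{\sigma(\xi),\xi}$. There are a probability measure $\nu_0=L^*\nu_0$ and a function $\varrho=L\varrho$ such that $\nu_0(\varrho)=1$, $\varrho\asymp_K1$, $\nu_0(X_j)\ge1/K$, $\Lip(\log\varrho)\le C(1+\abs\xi)$, and
$$\norm{L^ng-\nu_0(g)\varrho}\le K(1-1/K)^n\norm g\qquad(n\ge0).$$
\end{lemma}
\begin{proof}
For real $s$, bounded distortion and aperiodicity show that $L_{s,\xi}^n1$ has the same exponential growth rate at all points. By \eqref{morse} and \eqref{der} this rate is continuous and strictly decreasing in $s$, and it vanishes at $s=\sigma(\xi)$. So the eigenmeasure $\nu_0$ of $L^*$ given by the Schauder--Tychonoff theorem has eigenvalue $1$.

Let $\cC_a$ be the cone of $g\ge0$ with $g(x)\le e^{a\dist(x,y)}g(y)$ whenever $x,y$ lie in the same $X_j$. Then $L\cC_a\subset\cC_{b+\vartheta a}$, where $b=C(1+\abs\xi)\ge1$. Take $a=2b/(1-\vartheta)$. For $g\in\cC_a$, aperiodicity gives $L^{n_0}g\ge K^{-1}\sup g$. Hence $\norm g\le K\nu_0(g)$, and in particular $\nu_0(X_j)\ge1/K$. The compact convex set $\{g\in\cC_{a/2}:\nu_0(g)=1\}$ is $L$-invariant, so it contains a fixed point $\varrho$. This $\varrho$ has the stated bounds.

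Let $g\in\cC_a$ and $G=L^{n_0}g\in\cC_{a-b}$. If $x,y\in X_j$ are at distance $\delta$, then
$$e^{a\delta}G(y)-G(x)\ge b\delta\,G(y)\ge\delta\nu_0(g)/K,\qquad e^{a\delta}\varrho(y)-\varrho(x)\le K\delta .$$
So $G-\epsilon\nu_0(g)\varrho\in\cC_a$ with $\epsilon=1/K$. By iteration,
$$L^{nn_0}g=\bigl(1-(1-\epsilon)^n\bigr)\nu_0(g)\varrho+g_n,$$
where $g_n\in\cC_a$ and $\nu_0(g_n)=(1-\epsilon)^n\nu_0(g)$. This proves the estimate on $\cC_a$. A general real $g$ is the difference of $g+2\norm g$ and $2\norm g$, both of which lie in $\cC_a$.
\end{proof}

Since $L^n1\le K$, the bounds \eqref{morse} and \eqref{der} give
\begin{equation}\label{cher}
\sum_{\g\in\G}e^{\xi(\g)-(\sigma(\xi)+1/R)d(\g)}\le KR\qquad(R\ge1).
\end{equation}
Put $\nu=\varrho\nu_0$ and $\cM g=\varrho^{-1}L(\varrho g)$. The measure $\nu$ is carried by the infinite paths. It is invariant under the shift $\tau$, and $\cM$ is the adjoint of composition with $\tau$. Let $[w]$ be the set of strings beginning with a path $w$ that ends at $j$. By bounded distortion, for $F\ge0$,
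\begin{equation}\label{gibbs}
\int_{[w]}F\,d\nu\asymp_K\nu[w]\int_{X_j}F(wy)\,d\nu(y),\qquad\nu[w_1w_2]\asymp_K\nu[w_1]\,\nu[w_2].
\end{equation}
Also $\nu[w]\ge1/K$ for paths of bounded length.

Fix a vertex $j_0$. A \emph{loop} is a closed path at $j_0$, and $\Omega\subset\G$ is the set of elements represented by loops. Any path extends to a loop by adding paths of length $n_0$ at both ends. So $\G$ is a finite union of sets $\g\Omega\tilde\g$. This has two consequences. First,
$$\Theta=\{\theta\in V:\ \theta(\Omega)\subset2\pi\Z\}$$
is a lattice containing $2\pi V_\Z$. Second, there are two loops with different axes. Indeed, nontrivial loops are hyperbolic by \eqref{morse}, and if they all had the same axis then $\G$ would have linear growth.

\section{Hyperbolic Eisenstein series twisted with characters}
For $\psi\in C_c^\infty(\R)$ and $u\in\Hh$ put
$$E_\psi(u,s,\zeta)=\sum_{\g\in\G}e^{\zeta(\g)}\,\psi(\log\abs{\g u})\Bigl(\frac{\Im\g u}{\abs{\g u}}\Bigr)^s .$$
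On the support of $\psi(\log\abs u)$ we have $\abs u/\Im u\asymp e^{d(i,u)}$. So the series and its derivatives converge locally uniformly for $\Re s>\sigma(\xi)$, and the sum lies in $\mathcal H_{-\zeta}$.

We call $\psi\ge0$ a \emph{partition of unity} if $\sum_n\psi(x+n\log\mu)=1$. If in addition $\zeta(\g_1)=0$, then $E_\psi$ is a sum over $\G_1\backslash\G$. For $\zeta=0$ it is the series of \cite{Ri}.

In the coordinates $u=e^{x+i\phi}$ we have $\Delta=\sin^2\!\phi\,(\partial_x^2+\partial_\phi^2)$. This extends the differential equation of \cite{Ri} to
\begin{equation}\label{pde}
(\Delta-s(s-1))E_\psi(u,s,\zeta)=E_{\psi''-s^2\psi}(u,s+2,\zeta).
\end{equation}

Fix $\psi\ge0$, not identically zero, and write $E(s,\zeta)=E_\psi(z,s,\zeta)$. In the disc model the function $\psi(\log\abs u)(\Im u/\abs u)^s$ becomes $\Psi_s(u)(1-\abs u^2)^s$, where
$$\Psi_s(u)=\psi\Bigl(\log\Bigl\lvert\frac{1+u}{1-u}\Bigr\rvert\Bigr)\abs{1-u^2}^{-s}$$
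is smooth on the closed disc. For $x\in X_j$ put
$$F(x)=\sum_pe^{\zeta(p)}\abs{p'(\pi x)}^s\,\Psi_s(p\pi x),$$
where $p$ runs over the edges from $*$ to $j$. Each $\g\notin Q$ is uniquely a product $pwq$. So \eqref{mob} gives, for $\Re s>\sigma(\xi)$,
\begin{equation}\label{rep}
E(s,\zeta)=\sum_{q\in Q}e^{\zeta(q)}(1-\abs{q\tilde z}^2)^s\Bigl(\Psi_s(q\tilde z)+\sum_j\bigl((1-L_{s,\zeta})^{-1}F\bigr)(jq)\Bigr).
\end{equation}
Here $jq$ is the string with no edges at the vertex $j$.

The first assertion below, which relates the principal eigenvalue to the pressure, is known \cite[Appendix]{An1}. We include the short proof.

\begin{theorem}\label{pole}
We have $\sigma(\xi)=P(\xi)$. There are radii $\rho_1,\rho\in[1/K,1/4]$ such that $P$ extends holomorphically to $\abs{\zeta-\xi}\le2\rho$, with $\abs{P(\zeta)-P(\xi)}\le\rho_1/2$. For such $\zeta$ and $\abs{s-P(\xi)}\le2\rho_1$, the functions
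$$E(s,\zeta)-\frac{A(\zeta)}{s-P(\zeta)}\qquad\text{and}\qquad E(s,\zeta+i\theta_0),\quad\theta_0\in\Theta\setminus2\pi V_\Z,$$
are holomorphic and $O(K)$. Here $A$ is holomorphic and $O(K)$, and $A(\xi)\ge1/K$. If $\psi$ is a partition of unity and $\xi(\g_1)=0$, then $A(\xi)$ is given by \eqref{amp}.
\end{theorem}
\begin{proof}
Write $\sigma=\sigma(\xi)$. The operator $L_{s,\zeta}$ is holomorphic in $(s,\zeta)$ and has norm at most $K$ within distance $1$ of $(\sigma,\xi)$. By Lemma \ref{rpf}, the resolvent of $L$ is $O(K)$ on a circle of radius $1/K$ about $1$. Analytic perturbation theory therefore gives, within distance $1/K$ of $(\sigma,\xi)$,
$$(1-L_{s,\zeta})^{-1}=\frac{\Pi(s,\zeta)}{1-\lambda_0(s,\zeta)}+\Pi_1(s,\zeta).$$
Here $\lambda_0$ is the leading eigenvalue and $\Pi$ is its projection, and $\lambda_0,\Pi,\Pi_1$ are holomorphic and $O(K)$.

The derivative $\partial_s\lambda_0(\sigma,\xi)$ is the $\nu$-mean of $ex\mapsto\log\abs{e'(\pi x)}$. It lies in $[-C,-c]$ by \eqref{morse}, \eqref{der} and the invariance of $\nu$. By Cauchy's estimates and Rouch\'e's theorem, on a polydisc of the stated kind $1-\lambda_0$ equals $s-\sigma(\zeta)$ times a holomorphic function of modulus $\asymp1$. The holomorphic function $\sigma(\zeta)$ extends the abscissa of convergence. Now \eqref{rep} gives the expansion of $E(s,\zeta)$, with $\sigma(\zeta)$ in place of $P(\zeta)$.

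The residue $A(\xi)$ is at least $\nu_0(F)/K$. The orbit of $\tilde z$ accumulates at a boundary point where $\Psi_\sigma>0$. By compactness this point is $p\pi(x)$ for some $p$ and some infinite path $x$. So $F\ge1/K$ on a fixed cylinder, and $A(\xi)\ge1/K$.

This holds for every base point, so $E_\psi(u,s,\xi)\to\infty$ for every $u$ as $s\downarrow\sigma$. Integrate \eqref{pde} against $v_\xi$. We find that $(\lambda(\xi)-s(s-1))\int_ME_\psi v_\xi$ stays bounded as $s\downarrow\sigma$. Hence $\sigma(\sigma-1)=\lambda(\xi)$, and since $\sigma\ge1$ we get $\sigma=P(\xi)$.

Let $\theta_0\in\Theta$. There is a function $\beta$ on the vertices such that $\theta_0(e)\equiv\beta(j')-\beta(j)\pmod{2\pi}$ for each edge $e$ from $j$ to $j'$. So $L_{s,\zeta+i\theta_0}=e^{i\beta}L_{s,\zeta}e^{-i\beta}$, and $E(s,\zeta+i\theta_0)$ has an expansion of the same kind, with some holomorphic residue. Suppose $\theta_0\notin2\pi V_\Z$ and apply the resolvent of $\Delta$ to \eqref{pde}. Lemma \ref{max} shows that the residue vanishes for real $\zeta$. It therefore vanishes identically.

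Finally, the polar part of $(\Delta-s(s-1))^{-1}G$ at $s=\sigma$, for $G\in\mathcal H_{-\xi}$, is
$$-\frac{v_{-\xi}}{(2\sigma-1)(s-\sigma)}\cdot\frac{\int_MGv_\xi}{\int_Mv_\xi v_{-\xi}} .$$
Under the last hypotheses $E_{\psi''}=0$. Taking $G=-\sigma^2E_\psi(\cdot,\sigma+2,\xi)$ and unfolding gives \eqref{amp}.
\end{proof}

\section{Growth on vertical lines}
From now on $\sigma=P(\xi)$. Put $\norm g_t=\sup\abs g+\Lip(g)/(1+\abs t)$.

The usual proofs of cancellation use prescribed long words. Such a word can have $\nu$-measure as small as $e^{-C\abs\xi\log\abs t}$, which is too small for us. We therefore make two bounded changes to a $\nu$-typical path, separated by a typical stretch of length about $\log\abs t$.

\begin{prop}\label{vert}
If $\delta=\min(1,\abs t+\dist(\theta,\Theta))>0$, then $1-L_{\sigma+it,\xi+i\theta}$ is invertible and
$$\norm{(1-L_{\sigma+it,\xi+i\theta})^{-1}}_t\le K\delta^{-3}\log^5(2+\abs t).$$
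\end{prop}
\begin{proof}
Conjugating by $\varrho$, we may replace $L_{\sigma+it,\xi+i\theta}$ by
$$\cM_*g=\cM(e^{i\varphi}g),\qquad\varphi(ex)=t\log\abs{e'(\pi x)}+\theta(e).$$
Put $\varphi_n=\sum_{j<n}\varphi\circ\tau^j$. Bounded distortion gives
$$\norm{\cM_*^ng}_t\le K\sup\abs g+\vartheta^n\norm g_t .$$
So the spectrum of $\cM_*$ lies in the unit disc, and if it contains $1$ then $1$ is an approximate eigenvalue. The case $n=1$ gives $\norm g_t\le K(\sup\abs g+\norm{g-\cM_*g}_t)$.

It is therefore enough to consider $g$ with $\sup\abs g=1$ and $\norm{g-\cM_*g}_t\le\epsilon$, where $0<\epsilon\le1/2$, and to bound $\epsilon$ from below. We have $\Lip g\le J$ with $J=K(1+\abs t)\ge3$. Put $Y=\log(J/\epsilon)$. We shall prove
\begin{equation}\label{goal}
\delta^2\le KY^3\epsilon .
\end{equation}
Since $Y^3\epsilon\le K\epsilon^{2/3}\log^3(2+\abs t)$, this gives the proposition.

\emph{Step 1: estimates in the mean.} We have $\abs g\le\cM^n\abs g+n\epsilon$. Evaluate this where $\abs g=1$ and apply Lemma \ref{rpf} with $n=\lceil KY\rceil$. This gives
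\begin{equation}\label{m1}
\int(1-\abs g)\,d\nu\le KY\epsilon .
\end{equation}
Next,
$$\int\abs{e^{i\varphi}g-g\circ\tau}^2d\nu=2\Re\int(g-\cM_*g)\bar g\,d\nu\le2\epsilon .$$
By telescoping,
\begin{equation}\label{m2}
\int\abs{e^{i\varphi_n}g-g\circ\tau^n}^2d\nu\le2n^2\epsilon .
\end{equation}

\emph{Step 2: inserting a loop.} Choose $N=O(Y)$ with $J\vartheta^N\le\epsilon$. Consider pairs $(p,y)$, where $p$ is a path of length $N$ ending at $j_0$ and $y$ is an infinite path from $j_0$. Give them the measure $d\bar\nu=\nu[p]\,d\nu(y)$, of total mass $\nu(X_{j_0})^2\ge1/K$. For a loop $w$ of length $n$ put
$$\Upsilon_w(p,y)=\varphi_{N+n}(pwy)-\varphi_N(py)=\theta(w)+t\log\frac{\abs{(pw)'(\pi y)}}{\abs{p'(\pi y)}} .$$
Since $\abs{g(pwy)-g(py)}\le\epsilon$, we have
\begin{align*}
\abs{e^{i\Upsilon_w}-1}\le{}&\abs{e^{i\varphi_{N+n}(pwy)}g(pwy)-g(y)}+\abs{e^{i\varphi_N(py)}g(py)-g(y)}\\
&+\epsilon+2(1-\abs{g(y)}).
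\end{align*}
Let $\mathcal W$ be any set of loops of a common length $n=O(Y)$. Square, integrate, and use \eqref{gibbs}, \eqref{m1} and \eqref{m2}. We obtain
\begin{equation}\label{ins}
\sum_{w\in\mathcal W}\nu[w]\int\abs{e^{i\Upsilon_w}-1}^2d\bar\nu\le KY^2\epsilon .
\end{equation}

\emph{Step 3: the variable $t$.} Take two loops with different axes. As $\G$ is discrete, their four fixed points are distinct. Let $a_1,a_2$ be their $n_1$-th powers, where $n_1$ is a large constant fixed below. For a loop $w$ and $l,j\in\{1,2\}$ put
$$\eta_l=(pa_l)^{-1}o,\qquad u_j=\pi(wa_jy).$$
On the circle, $\abs{(pa_l)'(u)}=(1-\abs{\eta_l}^2)/\abs{u-\eta_l}^2$. So the chain rule gives
\begin{equation}\label{second}
\sum_{l,j}(-1)^{l+j}\,\Upsilon_{a_lwa_j}=2t\bigl(G(u_2)-G(u_1)\bigr),\qquad G(u)=\log\frac{\abs{u-\eta_1}}{\abs{u-\eta_2}} .
\end{equation}
By \eqref{der}, $\abs{u_j-\eta_l}\ge c$, with $c$ independent of $n_1$. By \eqref{morse} and \eqref{mob}, as $n_1\to\infty$ the point $\eta_l$ tends to the repelling fixed point of $a_l$, and $\pi(a_jy)$ tends to the attracting fixed point of $a_j$. The convergence is uniform in $p$ and $y$.

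If $\eta_1,\eta_2$ were on the circle, the angular derivative of $G$ would have modulus $\abs{\eta_1-\eta_2}/(\abs{u-\eta_1}\abs{u-\eta_2})$. We can therefore fix $n_1$ so that this derivative has modulus $\asymp1$ wherever both $\abs{u-\eta_l}\ge c/2$, and so that $\abs{\pi(a_1y)-\pi(a_2y)}\asymp1$. When $d(w)$ is large, \eqref{mob} and \eqref{der} then give
$$\abs{G(u_2)-G(u_1)}\asymp\abs{u_1-u_2}\asymp e^{-d(w)} .$$

Put $Z=Z_0+\log(1+\abs t)$, where $Z_0$ is a large constant. If $Z\le d(w)+C$ and $d(w)\le Z+C$, then \eqref{second} has modulus $\asymp e^{-Z_0}\abs t/(1+\abs t)$. For $Z_0$ large this is at most $1$, and so
\begin{equation}\label{osc}
\sum_{l,j}\abs{e^{i\Upsilon_{a_lwa_j}}-1}\gg\min(1,\abs t).
\end{equation}
There are many such loops. Stop each infinite path from $j_0$ at its first initial segment with $d\ge Z$. These segments give a partition of the infinite paths in $X_{j_0}$. Close each of them to a loop by a path of length $n_0$. The resulting loops have $d(w)=Z+O(1)$ and length $O(Y)$, and $\sum\nu[w]\ge1/K$ by \eqref{gibbs}. Hence those of some common length have $\sum\nu[w]\ge1/(KY)$.

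Apply \eqref{ins} to the four corresponding families $a_lwa_j$, noting that $\nu[a_lwa_j]\ge\nu[w]/K$. With \eqref{osc} this gives
$$\min(1,t^2)\le KY^3\epsilon .$$

\emph{Step 4: the variable $\theta$.} Fix finitely many loops $w$ that generate the same subgroup of $H_1(\G,\Z)$ as $\Omega$. For these, bounded distortion gives $\Upsilon_w=\theta(w)+O(\abs t)$. So by \eqref{ins},
$$\dist(\theta,\Theta)^2\ll\sum_w\abs{e^{i\theta(w)}-1}^2\le KY^2\epsilon+Ct^2 .$$
Together with Step 3 this proves \eqref{goal}.
\end{proof}

We may assume that $\rho$ is less than a fixed small fraction of the minimal distance in $\Theta$.

\begin{corollary}\label{hess}
The eigenvalues of the Hessian $P''(\xi)$ are $\asymp_K1$. After decreasing $\rho$ to another quantity $1/K$, we have $\Re P(\xi+i\theta)\le\sigma-\abs\theta^2/K$ for $\abs\theta\le\rho$.
\end{corollary}
\begin{proof}
Let $\zeta=\xi+i\theta$ with $0<\abs\theta\le\rho$. Cauchy's estimates give $\norm{P''(\xi)}\le K$ and
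$$\Re P(\zeta)=\sigma-\tfrac12P''(\xi)(\theta,\theta)+O(K\abs\theta^4).$$
Also $P''(\xi)\ge0$ by convexity. The operator $L_{P(\zeta),\zeta}$ has eigenvalue $1$, and it is within $K\abs{\Re P(\zeta)-\sigma}$ of $L_{\sigma+i\Im P(\zeta),\zeta}$. So Proposition \ref{vert} gives $\abs{\Re P(\zeta)-\sigma}\ge\abs\theta^3/K$. Choose $\abs\theta=1/K$ small enough for this to dominate the fourth order term. We get $P''(\xi)\ge1/K$, and the last claim follows from the expansion.
\end{proof}

Now let $\xi,h\in\R^k$. By \eqref{size}, $\Phi(R,h)=-\infty$ when $\st h>R$. When $\st h<R$, the function $RP(\xi)-\xi\cdot h$ is strictly convex and at least $(R-\st h)\Lambda(\xi)$. So it has a unique minimum $\xi=\xi(R,h)$. At this point $h=R\nabla P(\xi)$, and for $a\ge0$
\begin{gather}
(R-\st h)\Lambda(\xi)\le\Phi(R,h)\le R,\label{sad}\\
\Phi(R-a,h)\le\Phi(R,h)-aP(\xi).\label{shift}
\end{gather}
The remark following Theorem \ref{B} is a consequence of \eqref{sad}.

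\section{Estimates of summatory functions}
Put
$$S(T,\zeta)=\sum_{\g\in\G,\ \norm\g\le T}\psi(\log\abs{\g z})\,e^{\zeta(\g)} .$$
In this section $T$ is large and $\abs\xi\le c\log R$. We take $c$ so small that each of the finitely many quantities $K$ that occur is $O(R^{1/100})$.

\begin{theorem}\label{sum}
Let $\theta$ have minimal norm in its class modulo $2\pi V_\Z$. For every $B>0$,
$$S(T,\zeta)=\mathbf 1_{\abs\theta\le\rho}\,\frac{A(\zeta)}{P(\zeta)}\,T^{P(\zeta)}+O_B(T^\sigma R^{-B}).$$
\end{theorem}
\begin{proof}
Put $U=R^{2B+4}$, $\kappa=1/(K\log^5U)$ and
$$E^\flat(s)=E(s,\zeta)-\mathbf 1_{\abs\theta\le\rho}\frac{A(\zeta)}{s-P(\zeta)} .$$
We claim that $E^\flat$ is holomorphic and $O(K\log^5U)$ for $\abs{\Re s-\sigma}\le\kappa$, $\abs t\le U$, where $t=\Im s$. If $\abs t\le\rho_1$ and $\dist(\theta,\Theta)\le\rho$, this is Theorem \ref{pole}. Otherwise the subtracted term is $O(K)$, and Proposition \ref{vert} applies with $\delta\ge1/K$. Since $\norm{L_{s,\zeta}-L_{\sigma+it,\zeta}}_t\le K\kappa$ and $\norm F_t\le K$, the claim follows from \eqref{rep} and a Neumann series. On the whole line $\Re s=\sigma+1/R$ we have $E^\flat=O(KR)$, by \eqref{cher} and Corollary \ref{hess}.

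Let $\eta=R^{-B-1}$. Let $W$ be $1$ on $[0,1]$, linear on $[1,1+\eta]$ and $0$ afterwards. Its Mellin transform is
$$\widetilde W(s)=\frac{(1+\eta)^{s+1}-1}{\eta s(s+1)} .$$
Let $S_W$ be the sum $S$ with the sharp cut-off replaced by $W(\norm\g/T)$. Then
$$S_W(T,\zeta)=\frac1{2\pi i}\int_{\Re s=\sigma+1/R}E(s,\zeta)\widetilde W(s)T^sds .$$
For the polar term we move the line to $\Re s=1/4$. This gives $A(\zeta)\widetilde W(P(\zeta))T^{P(\zeta)}+O(KT^{1/4}/\eta)$, and $\widetilde W(P(\zeta))=1/P(\zeta)+O(K\eta)$. For $E^\flat$ we move the part with $\abs t\le U$ to $\Re s=\sigma-\kappa$. Its total contribution is
$$\ll\frac{KRT^\sigma}\eta\Bigl(T^{-\kappa}+\frac1U\Bigr)\ll T^\sigma R^{-B},$$
because $\kappa R\ge\sqrt R$. So the theorem holds for $S_W$. Finally,
$$\abs{S-S_W}(T,\zeta)\le S_W((1+\eta)T,\xi)-S_W(T/(1+\eta),\xi)\ll T^\sigma R^{-B}$$
by the case $\theta=0$.
\end{proof}

We now fix $m$, so that $\xi,\theta\in\R^k$ and $P''$ is a $k\times k$ matrix. We use two kinds of test function $\chi$.
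\begin{itemize}
\item[(a)] An even real Schwartz function with $\hat\chi(0)=\int\chi>0$, whose Fourier transform is supported in a sufficiently small fixed ball.
\item[(b)] The indicator function of $0$, when $m(\G)=\Z^k$ and $h\in\Z^k$. Here $\hat\chi=1$ on $[-\pi,\pi]^k$, and we put $\hat\chi=0$ elsewhere.
\end{itemize}

\begin{prop}\label{llt}
The sum
$$\sum_{\norm\g\le T}\psi(\log\abs{\g z})\,e^{\xi\cdot m(\g)}\chi(m(\g)-h)$$
is $O(KT^\sigma R^{-k/2})$ for all $h$. If $h=R\nabla P(\xi)$, it equals
$$\frac{\hat\chi(0)A(\xi)\,T^\sigma}{\sigma\sqrt{(2\pi R)^k\det P''(\xi)}}\bigl(1+O(K/R)\bigr).$$
\end{prop}
\begin{proof}
The sum equals $(2\pi)^{-k}\int\hat\chi(\theta)e^{-i\theta\cdot h}S(T,\xi+i\theta)\,d\theta$. On the support of $\hat\chi$, the class $\theta\cdot m$ is near $2\pi V_\Z$ only for $\theta$ near $0$. In case (b) this uses the surjectivity of $m$. Apply Theorem \ref{sum} with $B=k+1$. Corollary \ref{hess} then gives the first claim, and shows that $\abs\theta>R^{-2/5}$ contributes negligibly.

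Let $h=R\nabla P(\xi)$ and $\abs\theta\le R^{-2/5}$. By Taylor's formula and Cauchy's estimates, the main term of the integrand is
$$\frac{\hat\chi(0)A(\xi)T^\sigma}\sigma\,e^{-\frac R2P''(\xi)(\theta,\theta)}\Bigl(1+\mathrm{odd}(\theta)+O\bigl(K(\abs\theta^2+R\abs\theta^4+R^2\abs\theta^6)\bigr)\Bigr),$$
where $\mathrm{odd}(\theta)$ is an odd polynomial. Integration gives the second claim.
\end{proof}

Take $\chi$ as in (b), $\xi=\xi(R,h)$, and $\psi$ a partition of unity. If $m(\g_1)=0$, the sum is $e^{\xi\cdot h}\,\#\{\g\in\G^T:m(\g)=h\}$. This proves Theorem \ref{B}.

\section{The distribution of modular symbols}
We begin with Theorem \ref{A}. Put
\begin{align*}
N_r(R,h)&=\#\{\g\in\G^T:\ \abs{m(\g)-h}\le r\},\\
n_r(R,h)&=\#\{\g\in\G:\ d(\g)\le R,\ \abs{m(\g)-h}\le r\}.
\end{align*}

\begin{lemma}\label{corr}
Let $r,r'>0$, and let $\mathcal U$ be an open subset of the closed disc that meets the circle. There is a finite set $\Sigma\subset\G$ with the following property. For each $u$ in the closed disc and each $y\in m(\G)$ with $\abs y\le r'$, some $\kappa\in\Sigma$ satisfies $\kappa u\in\mathcal U$ and $\abs{m(\kappa)+y}\le r$.
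\end{lemma}
\begin{proof}
The set of such $y$ is totally bounded, so finitely many elements suffice for the second condition. The kernel of $m$ is an infinite normal subgroup, so its limit set is the whole circle. Hence each of its orbits in the closed disc meets $\mathcal U$. By compactness, finitely many elements of the kernel suffice for the first condition. Take products of the two finite sets.
\end{proof}

On $\G^T$ we have $\log\norm\g=d(\g)+O(1)$. Apply the lemma to the region given in the half-plane model by $1<\abs u<\mu$. The map $\g\mapsto\kappa\g$ has bounded fibres, so
\begin{equation}\label{comp}
N_r(R,h)\le n_r(R+C,h),\qquad n_{r'}(R,h)\le CN_r(R+C,h).
\end{equation}
The first inequality holds for all $h$, and the second for $h\in m(\G)$.

\begin{lemma}\label{double}
Given $r$, there are $B$ and $C$ such that, for $R\ge2$ and $h\in m(\G)$,
$$n_r(2R,2h)\le R^B\,n_r(R+C,h)^2 .$$
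\end{lemma}
\begin{proof}
The Hobby--Rice theorem \cite{HR} states that, given $n$ integrable real functions on an interval, the interval can be cut into at most $n+1$ pieces so that, for each function, the odd-numbered pieces carry exactly half of the integral.

Let $\g$ be counted on the left. Apply this theorem on the segment $[o,\g o]$ to arc length and to the $k$ harmonic forms whose periods are the components of $m$. Move each cut to a nearby point of $\G o$. This gives a factorization $\g=b_1\cdots b_{k+2}$. For $I$ either the set of odd indices or the set of even indices,
$$\sum_{j\in I}d(b_j)\le R+O(1),\qquad\sum_{j\in I}m(b_j)=h+O(1).$$

For any $b,\tilde b\in\G$ there is a $\kappa$ in a fixed finite set with
\begin{equation}\label{glue}
d(b\kappa\tilde b)\ge d(b)+d(\kappa\tilde b)-C .
\end{equation}
To see this, fix two open sets as in Lemma \ref{corr} with disjoint closures. One of them is at Euclidean distance at least $c$ from $b^{-1}o$. Move $\tilde bo$ into that set, and use
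$$\sinh^2\bigl(\tfrac12d(u_1,u_2)\bigr)=\frac{\abs{u_1-u_2}^2}{(1-\abs{u_1}^2)(1-\abs{u_2}^2)} .$$
If \eqref{glue} holds, then $bo$ is within bounded distance of the segment $[o,b\kappa\tilde bo]$. So a product of this kind with $d=O(R)$ determines $b$ and $\tilde b$ up to $O(R)$ possibilities.

Join the $b_j$, $j\in I$, successively in this way. Then multiply on the left by an element from Lemma \ref{corr} that brings $m$ within $r$ of $h$. The result $\g_I$ is counted by $n_r(R+C,h)$. The map $\g\mapsto(\g_{\mathrm{odd}},\g_{\mathrm{even}})$ has fibres of size $O(R^{k+2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{The upper bound.} By \eqref{cher}, for every $\xi\in\R^k$,
\begin{equation}\label{up}
N_r(R,h)\le KR\,e^{RP(\xi)-\xi\cdot h}\le R\,e^{(R+C_0)P(\xi)-\xi\cdot h}.
\end{equation}
Let $C_1>C_0$ be a large constant. If $\st h\ge R+C_1$, then \eqref{up} gives $N_r(R,h)=0$. Otherwise put $\xi=\xi(R+C_1,h)$.

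Suppose first that $\abs\xi>c\log R$. Then $P(\xi)\gg\log R$, and \eqref{up} gives
$$N_r(R,h)\le R\,e^{-(C_1-C_0)P(\xi)}e^{\Phi(R+C_1,h)} .$$
Suppose next that $\abs\xi\le c\log R$. Use the first part of Proposition \ref{llt}, with $\psi\ge1$ on $[0,\log\mu]$ and with $\chi\ge0$ of type (a) and at least $1$ on the ball of radius $r$. It gives
$$N_r(R,h)\le KR^{-k/2}e^{-C_1P(\xi)}e^{\Phi(R+C_1,h)} .$$
In both cases the upper bound follows when $C_1$ is large enough.

\emph{The lower bound.} Let $\st h<R$ and $\xi=\xi(R,h)$. Take $\psi\le1$ supported in $(0,\log\mu)$. Take
$$\chi(x)=(1-\abs x^2/r_0^2)\,\chi_0(x)^2,$$
where $\chi_0$ is a nonzero even real Schwartz function with $\abs{\chi_0}\le1$ and with small Fourier support. For $r_0$ large, $\chi$ is of type (a). It lies below the indicator function of the ball of radius $r_0$. So Proposition \ref{llt} and \eqref{comp} give, for large $R$,
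\begin{equation}\label{low}
n_{r_0}(R+C,h)\ge K^{-1}R^{-k/2}e^{\Phi(R,h)}\qquad\text{if }\abs\xi\le c\log R .
\end{equation}

Let $C$ be large enough for both \eqref{low} and Lemma \ref{double}. Drop the restriction on $\xi$ and put
$$a_j=\log n_{r_0}(2^jR+2C,\,2^jh).$$
The pair $(2^jR,2^jh)$ has the same saddle point as $(R,h)$, and its $\Phi$ equals $2^j\Phi(R,h)$. So \eqref{low} applies to it for large $j$, and $\liminf2^{-j}a_j\ge\Phi(R,h)$. Lemma \ref{double} gives $a_{j+1}\le2a_j+B\log(2^jR+C)$. Hence
$$a_0\ge\Phi(R,h)-B\sum_{j\ge0}2^{-j-1}\log(2^jR+C)=\Phi(R,h)-O(\log R),$$
uniformly in $h$. If $\abs\xi>c\log R$, the loss is $O(P(\xi))$. Combining this with \eqref{low} and \eqref{shift}, we have in all cases
$$n_{r_0}(R+2C,h)\ge e^{-C_2P(\xi)}R^{-k/2}e^{\Phi(R,h)}\ge R^{-k/2}e^{\Phi(R-C_2,h)} .$$
The outer inequality is trivial for $\st h\ge R$. Now \eqref{comp} converts $n_{r_0}$ into $N_r$. As $P\ge1$, a further bounded shift absorbs the constant factor.
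\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $m:\G\to\Z^k$ be the homology class modulo torsion, and let $\psi$ be a partition of unity. Choose $\g$ with $\norm\g\le T$ at random, with weight $\psi(\log\abs{\g z})$. Its coset is uniformly distributed, and $\g$ differs from its representative in $\G^T$ by a bounded power of $\g_1$. By Theorem \ref{sum} the total weight is $\#\G^T=A(0)T(1+O(1/R))$.

Let $G_R$ be the centred Gaussian density with covariance $RP''(0)$. For $\abs h\le\sqrt R\log R$ we have $\xi(R,h)=O(\abs h/R)$. So Proposition \ref{llt} and \eqref{small} give
$$\mathbb P(m(\g)=h)=G_R(h)\Bigl(1+O\Bigl(\frac{1+\abs h}R+\frac{\abs h^4}{R^3}\Bigr)\Bigr).$$
On the unit cube centred at $h$, the density $G_R$ varies by a factor $1+O((1+\abs h)/R)$. Add to $m(\g)$ an independent uniform point of the unit cube. The density of the sum is within $O(R^{-1/2})$ of $G_R$ in $L^1$ on the cubes considered. It is therefore so on all of $\R^k$, since both densities have total mass $1$ and $G_R$ has negligible mass elsewhere.

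So we can couple $m(\g)$ with a variable of density $G_R$ in such a way that they differ by $O(1)$, except with probability $O(R^{-1/2})$. The period of $f$ is a linear function of $m$. The forms $\Re(f\,du)$ and $\Im(f\,du)$ are orthonormal. Hence by \eqref{small} the period of the representative in $\G^T$ is
$$\sqrt{2R/\vol(M)}\,\mathcal N+O(1),$$
where $\mathcal N$ is a standard Gaussian on $\R^2$. Except with probability $O(1/R)$ we also have $\log\norm\g=R+O(\log R)$ and $\abs{\mathcal N}\le\log R$. Thus $[\g,f]=\mathcal N+O(R^{-1/2})$ except with probability $O(R^{-1/2})$. The $\epsilon$-neighbourhood of the boundary of a convex set has Gaussian measure $O(\epsilon)$, uniformly in the set \cite[\S3]{BR}. This proves the estimate.

For the lower bounds, first choose $f$ so that the periods of $\Re(f\,du)$ form a discrete group. Apply Theorem \ref{A} to these periods, with $k=1$, $h=0$ and $r$ small. Since $\Phi(R,0)=R$, a proportion $\asymp R^{-1/2}$ of $\G^T$ has $\Re[\g,f]=0$. Thin rectangles therefore give an error $\gg R^{-1/2}$.

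Now let $f$ have period zero along $\g_1$, and let $m$ be its modular symbol. By \eqref{amp} and \eqref{small},
$$A(\xi)=A(0)\bigl(1+\xi\cdot b(z)+O(\abs\xi^2)\bigr).$$
Here $b(z)$ is the mean of $\int_z^uf$ over $u\in\G_1\backslash\Hh$, with weight $(\Im u/\abs u)^3$. Since $b'=-f$, the zeros of $b$ form a discrete set. Suppose that $b(z)\ne0$, say $\Re b(z)\ne0$. Put
$$\mathcal X=\Re m(\g)\sqrt{\frac{\vol(M)}{2R}},\qquad\beta=\Re b(z)\sqrt{\frac{\vol(M)}{2R}} .$$
For real $\abs\theta\le\log R$, Theorem \ref{sum} gives
$$\mathbb E\,e^{i\theta\mathcal X}=e^{-\theta^2/2}(1+i\theta\beta)+O\bigl((1+\theta^4)/R\bigr).$$
Take $\chi(x)=xe^{-x^2/2}$. Fourier inversion gives $\mathbb E\chi(\mathcal X)=c\beta+O(1/R)$ with $c>0$. As $x\chi'(x)$ is bounded, replacing $\mathcal X$ by $\Re[\g,f]$ changes this by $O(\log R/R)$. But $\chi$ has Gaussian mean zero and $\chi'$ is integrable. So the distribution function of $\Re[\g,f]$ differs somewhere from the Gaussian one by $\gg R^{-1/2}$. Half-planes are increasing unions of rectangles, and the claim follows.
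\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Take a surface of genus two. Pinch a nonseparating curve of a pants decomposition to length $\epsilon$, keeping the other Fenchel--Nielsen coordinates fixed. Choose the decomposition so that it contains a separating curve. Let $\g_1$ represent that curve, and let $z=i$, which lies on its axis.

The short geodesic has an embedded collar, disjoint from the other two curves, with metric
$$dy^2+\epsilon^2\cosh^2\!y\,dx^2,\qquad x\in\R/\Z,\quad\epsilon\cosh y\le1$$
(see \cite[Chapter 4]{Bs}). The complement of the collar converges smoothly as $\epsilon\to0$. So $dx$ extends to a closed form $\alpha$ with integral periods that is bounded outside the collar, independently of $\epsilon$. Let $m$ be its period map. Then $m$ is onto $\Z$ and $m(\g_1)=0$.

For small $\epsilon$ we have $\epsilon\abs\alpha\le1$ everywhere, and $\epsilon\abs\alpha\le1/2$ outside the annulus $\mathcal A=\{\abs y\le2\}$. Hence $\st h=\epsilon\abs h$. If $m(\g)=h$, the geodesic loop representing $\g$ satisfies
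\begin{equation}\label{out}
\text{length outside }\mathcal A\ \le\ 2\bigl(d(\g)-\epsilon h\bigr).
\end{equation}

Let $R=\epsilon h+1$. Any $\g\in\G^T$ has $d(\g)\le R+\log(2\mu)$. If also $m(\g)=h$, then the right side of \eqref{out} is at most $2+2\log(2\mu)$, which does not depend on $\epsilon$. Fix $\epsilon$ so small that the distance from $z$ to $\mathcal A$ exceeds this number. Then the loop never reaches $\mathcal A$, so it has bounded length. This is impossible for large $h$.

It remains to bound the saddle point. Fix $C$, and suppose that $d(\g)\le\epsilon h+C$ and $m(\g)=h$. By \eqref{out}, the loop makes $O(1)$ passages between $\mathcal A$ and $\{\abs y=3\}$. So it consists of $O(1)$ arcs of bounded length and $O(1)$ arcs of length $O(h)$ inside the annulus $\{\abs y\le3\}$. Up to boundedly many choices, each arc of the second kind is determined by its winding number. There are therefore only $h^{O(1)}$ such $\g$. The lower bound of Theorem \ref{A}, applied with $R$ increased by a constant, now gives $\Phi(R,h)=O(\log R)$. Since $R-\st h=1$, \eqref{sad} gives $\xi(R,h)=O(\log R)$.
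\end{proof}

\end{document}
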